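\documentclass[american,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem,mathtools,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\Sn{\mathbb{S}^{n-1}}
\DeclareMathOperator{\diag}{diag}
\newcommand\upd{\,\textup{d}}
\newcommand\upT{\textup{T}}
\newcommand\upp{\textup{per}}
\newcommand\upe{\textup{e}}
\newcommand{\vect}[1]{\bm{\mathbf{#1}}}
\newcommand\veL{\vect{L}}
\newcommand\veB{\vect{B}}
\newcommand\veBo{\vect{B}^{\textup{off}}}
\newcommand\veu{\vect{u}}
\newcommand\vev{\vect{v}}
\newcommand\vew{\vect{w}}
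\newcommand\vep{\vect{p}}
\newcommand\ver{\vect{r}}
\newcommand\veV{\vect{V}}
\newcommand\veW{\vect{W}}
\newcommand\vez{\vect{0}}
\newcommand\veo{\vect{1}}
\newcommand\vTh{\vect{\Theta}}
\newcommand\vPs{\vect{\Psi}}
\newcommand\vph{\bm{\phi}}
\newcommand\vps{\bm{\psi}}
\newcommand\caP{\mathcal{P}}
\newcommand\caC{\mathcal{C}}
\newcommand\cbQ{\bm{\mathcal{Q}}}
\newcommand\sL{\mathsf{L}}
\newcommand\sB{\mathsf{B}}
\newcommand\sll{\mathsf{l}}
\newcommand\muwed{\mu^{\wedge}}
\newcommand\muvee{\mu^{\vee}}

\title[Pulsating waves of KPP systems and their profiles]{Pulsating traveling waves of non-cooperative Fisher--KPP systems in space-time periodic media: existence at all admissible speeds and non-existence of measurable profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-cooperative Fisher--KPP system with space-time periodic coefficients has, in each direction, a critical speed below which no planar invasion wave exists. Girardin and Nadin constructed partially periodic waves for rational directions and speeds. They conjectured that pulsating traveling waves exist in every direction and at every speed not smaller than the critical one. We prove this conjecture as it is stated, that is, with no regularity required of the wave profile. We then turn to regularity. Above an explicit speed, a locally Lipschitz profile exists. However, we construct a one-dimensional system with smooth coefficients such that, in an arbitrarily wide range of speeds starting at the critical one, a continuous or measurable wave profile exists if and only if the speed is rational. Hence the conjecture becomes false when pulsating waves are defined as they are for scalar equations.
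\end{abstract}

\maketitle

\section{Introduction}

\subsection{General framework}
We study the reaction--diffusion systems
\begin{equation}\label{KPP}\tag{KPP}
\diag(\caP_i)\veu=\veL\veu-(\veB\veu)\circ\veu,\qquad
\caP_i u=\partial_t u-\nabla\cdot(A_i\nabla u)+q_i\cdot\nabla u,
\end{equation}
with unknown $\veu:\R\times\R^n\to\R^N$. Here $i\in[N]=\{1,\dots,N\}$ and $\circ$ is the component-wise product. The coefficients $A_i$, $q_i$, $\veL=(l_{i,j})$ and $\veB=(b_{i,j})$ are $1$-periodic in $t$ and in each coordinate of $x$. As in \cite{GN}, we assume throughout:
\begin{enumerate}[label=$({\mathsf{A}}_{\arabic*})$]
\item\label{A1} the matrices $A_i$ are symmetric and uniformly positive definite;
\item\label{A2} $l_{i,j}\geq0$ whenever $i\neq j$;
\item\label{A3} the matrix $(\max_{\R\times\R^n}l_{i,j})_{i,j\in[N]}$ is irreducible;
\item\label{A4} $\min_{\R\times\R^n}b_{i,j}>0$ for all $i,j\in[N]$;
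\item\label{A5} for some $\delta_0\in(0,1)$, $\veL$, $\veB$, $q_i$ are of class $\caC^{\delta_0/2,\delta_0}$ and $A_i$ is of class $\caC^{\delta_0/2,1+\delta_0}$.
\end{enumerate}
The linear part $\cbQ=\diag(\caP_i)-\veL$ is cooperative, but \eqref{KPP} has no comparison principle when $N\geq2$.

\subsection{Organization of the paper}
The definitions and results are given in the rest of Section 1. Section 2 gathers the basic tools. Sections 3, 4 and 5 are devoted respectively to existence, to fast waves and to the counterexample.

\subsection{State of the art}
For scalar equations, pulsating traveling waves in space-time periodic media were constructed by Nolen, Rudd and Xin \cite{NRX} and by Nadin \cite{Nadin}. In \cite{Nadin} the profile is a measurable function, and it is shown to be Lipschitz-continuous under a concavity-type assumption. Monotone systems are treated in \cite{Weinberger,FYZ,DLS}. All these constructions rely on monotonicity.

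For \eqref{KPP} with $N\geq2$, waves were obtained in \cite{Girardin} for constant coefficients, and in \cite{AG,GM} for $N=2$, $n=1$ and time independent coefficients. Still for time independent coefficients, Deng and Ducrot \cite{DD} reached all directions for an epidemic system. Deng, Ducrot and Griette \cite{DDG} did so for monotone KPP-type systems, and remarked that monotonicity is not essential to their existence proof.

The closest work is that of Girardin and Nadin \cite{GN}, where the coefficients depend on both $t$ and $x$. They identified a critical speed $c_e^\star$ and excluded slower waves. When $e\in\mathbb{Q}^n$ and $c\geq c^\star_e$ is rational, they constructed waves that are periodic, in the moving frame, with respect to time and to the transverse variables. They also treated space homogeneous coefficients. The general case is their Conjecture 1.5, which to our knowledge has remained open.

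\subsection{Entire solutions and invasions of open space}
Given $e\in\Sn$ and $c\in\R$, we write $X=(t,x)$ and
\[
\ell(X)=x\cdot e+ct,\qquad \Gamma=\ell(\Z^{1+n}).
\]
The group $\Gamma$ is discrete if $(c,e)$ is proportional to a rational vector, and it is dense in $\R$ otherwise.

\begin{defi}[{\cite[Definition 1.1]{GN}}]\label{def:TW}
A nonnegative bounded classical entire solution $\veu$ of \eqref{KPP} is an \emph{almost planar generalized transition wave} (a \emph{transition wave} for short) in direction $-e$ with speed $c$ if
\begin{equation}\label{limits}
\lim_{\ell(X)\to-\infty}\max_{i}u_i(X)=0,\qquad\liminf_{\ell(X)\to+\infty}\min_{i}u_i(X)>0.
\end{equation}
\end{defi}

A \emph{profile} is a function $\vep:\R\times\R^{1+n}\to\R^N$, $(z,X)\mapsto\vep(z,X)$, that is $\Z^{1+n}$-periodic in $X$. Its \emph{traces} are the functions $\veu^s(X)=\vep(\ell(X)+s,X)$, $s\in\R$. They satisfy
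\begin{equation}\label{equivariance}
\veu^{s+\ell(Y)}=\veu^s(\cdot+Y)\quad\text{for all }Y\in\Z^{1+n}.
\end{equation}

\begin{defi}[{\cite[Definition 1.2]{GN}}]\label{def:PTW}
A \emph{planar pulsating traveling wave with time and whole space periodicity} (a \emph{pulsating wave} for short) is a transition wave that is the trace $\veu^0$ of a profile.
\end{defi}

This definition prescribes $\vep$ on a null set only. For that reason, the scalar theory requires more \cite[Definition 1.2]{Nadin}. Its counterpart for \eqref{KPP} is the following.

\begin{defi}\label{def:MWP}
A \emph{measurable wave profile} is a Lebesgue measurable profile such that, for almost every $s\in\R$, the trace $\veu^s$ coincides almost everywhere with a transition wave.
\end{defi}

\subsection{Notations}
Vectors and matrices of the state space are written in bold, and inequalities between them are component-wise. We set $\veo=(1,\dots,1)^\upT$, and $\veBo$ is the matrix $\veB$ with its diagonal replaced by zeros. The letter $C$ stands for positive constants that may change from line to line.

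For $\mu\in\R$, we denote by $\lambda_{1,\mu e}$ the periodic principal eigenvalue characterized by the existence of a positive periodic function $\vph_\mu$ such that
\[
\cbQ(\upe^{\mu x\cdot e}\vph_\mu)=\lambda_{1,\mu e}\upe^{\mu x\cdot e}\vph_\mu.
\]
We normalize $\vph_\mu$ so that $\veo^\upT\vph_\mu$ has mean value $1$, and we set $\lambda_{1,\upp}=\lambda_{1,0}$. When $\lambda_{1,\upp}<0$, the critical speed is
\[
c_e^\star=\min_{\mu>0}\frac{-\lambda_{1,\mu e}}{\mu}.
\]
We fix once and for all $K>0$ such that
\begin{equation}\label{defK}
\sum_{j}l_{i,j}\leq Kb_{i,i}\quad\text{in }\R^{1+n},\text{ for all }i\in[N].
\end{equation}
Finally, $H\supset\Z^{1+n}$ is the group of all translations of $\R^{1+n}$ that preserve the coefficients, and $H_0=H\cap\ker\ell$.

\subsection{Main results}
The first result removes all arithmetic restrictions on $e$ and $c$.

\begin{thm}\label{thm:existence}
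Assume $\lambda_{1,\upp}<0$.

Then, for any $e\in\Sn$ and $c\geq c_e^\star$, there exists a transition wave in direction $-e$ with speed $c$ that is invariant under $H_0$.
\end{thm}

\begin{cor}\label{cor:profiles}
This wave is a pulsating wave, so that \cite[Conjecture 1.5]{GN} holds. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $\Gamma$ is discrete, then it has a continuous profile, and there also exists a measurable wave profile;
\item if $H$ contains a line on which $\ell$ is not identically zero, then it has a continuous profile all of whose traces are transition waves.
\end{enumerate}
\end{cor}

Case (ii) covers space homogeneous coefficients and, if $c\neq0$, time homogeneous coefficients.

In a general medium, a regular profile exists at large speeds. Let $c_e^\sharp\geq c_e^\star$ be the critical speed of the operator $\cbQ^\sharp=\cbQ-K\veBo$. Note that $c_e^\sharp=c_e^\star$ if $N=1$.

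\begin{thm}\label{thm:fast}
Assume $\lambda_{1,\upp}<0$. Let $e\in\Sn$, $c>c_e^\sharp$, and let $\muwed$ be the smallest positive root of $\lambda_{1,\mu e}+c\mu=0$.

Then, for each $s\in\R$, \eqref{KPP} has a unique nonnegative bounded entire solution $\veu^s$ such that
\[
\veu^s=\upe^{\muwed(\ell+s)}\vph_{\muwed}+o(\upe^{\muwed\ell})\quad\text{uniformly as }\ell\to-\infty.
\]
These solutions are transition waves, and they are the traces of a locally Lipschitz profile.
\end{thm}

It is natural to expect a continuous, or at least measurable, wave profile for all $c\geq c_e^\star$. Our last result shows that this is false.

\begin{thm}\label{thm:counter}
Let $R>1$. There exists a system \eqref{KPP} with $n=1$, $\caP_i=\partial_t-D\partial_{xx}$ for some constant $D>0$, and smooth coefficients $\veL(t)$, $\veB(t,x)$, such that \ref{A1}--\ref{A5} hold, $\lambda_{1,\upp}<0$ and, for $e=1$, the speed $c_e^\star$ is positive and irrational. For this system and any $c\in[c_e^\star,Rc_e^\star]$, the following are equivalent:
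\begin{enumerate}[label=\textup{(\alph*)}]
\item there exists a pulsating wave with speed $c$ and a continuous profile;
\item there exists a measurable wave profile with speed $c$;
\item $c$ is rational.
\end{enumerate}
\end{thm}

\subsection{Comments}
Together with \cite[Theorem 1.1]{GN}, Corollary \ref{cor:profiles} shows that the speeds of pulsating waves form exactly the half-line $[c_e^\star,+\infty)$. Theorem \ref{thm:existence} contains all the existence results of \cite{GN}, since the periods considered there belong to $H_0$.

The proof of Theorem \ref{thm:existence} starts from the remark that Definition \ref{def:PTW} only expresses a symmetry. This symmetry is a convex constraint, so it can be imposed in a fixed point argument in the whole space. The fixed point map is of the type used by Ma \cite{Ma}, and the barriers are those of \cite{GN}. The upstream positivity is proved by a sliding argument that needs no periodicity of the wave.

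The authors of \cite{GN} point out that the scalar construction of profiles breaks down without monotonicity in $z$. By Theorem \ref{thm:counter}, no other construction can replace it in general, even at the critical speed. By Theorem \ref{thm:fast}, one cannot take $R=+\infty$. The example extends to every dimension $n$ (Remark \ref{rem:dim}).

In the example, one component forms an ordinary Fisher--KPP front. The other components store a vector near this front and update it once per time period. The update rule attaches to every transition wave a label in a finite set. Time and space translations act on labels by two commuting permutations without a common fixed point. At an irrational speed, ergodicity forces a measurable family of waves to have a constant label, which is impossible. The two permutations come from Oliver's fixed point free actions on balls \cite{Oliver}.

Some ingredients have precedents. Dissipative almost periodic ODEs may have no almost periodic solution \cite{FF}, and topological fixed point theorems fail for random dynamical systems \cite{OO}. Embedding prescribed dynamics into competitive systems goes back to Smale \cite{Smale}. Subtraction by mutual annihilation is a standard device for chemical reaction networks \cite{CDS}.

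The number $N$ in Theorem \ref{thm:counter} is very large, and we have not estimated it. We do not know whether measurable wave profiles always exist when $N=2$. We do not claim that $c_e^\sharp$ is optimal.

\section{Preliminaries}

\subsection{Principal eigenvalues}
Set
\[
h(\mu)=\lambda_{1,\mu e}+c\mu,\qquad\vTh_\mu=\upe^{\mu\ell}\vph_\mu,\qquad\text{so that }\cbQ\vTh_\mu=h(\mu)\vTh_\mu.
\]
We use the following known facts; see \cite{GirardinMazari} and \cite[Lemma 2.2 and Section 5]{GN}.

\begin{prop}\label{prop:spectral}
The pair $(\lambda_{1,\mu e},\vph_\mu)$ is unique and is a $\caC^1$ function of $\mu$ with values in $\R\times\caC^{1,2}_\upp$. The eigenvalue is strictly concave in $\mu$ and nonincreasing in the entries of $\veL$.

If $\lambda_{1,\upp}<0$, then the minimum defining $c_e^\star$ is attained at a unique $\mu^\star>0$. If $c=c_e^\star$, then $h(\mu^\star)=h'(\mu^\star)=0$ and $h<0$ elsewhere. If $c>c_e^\star$, then $h$ has exactly two zeros $0<\muwed<\muvee$ and is positive between them.
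\end{prop}

By uniqueness, $\vph_\mu$ is invariant under $H$. Hence $\vTh_\mu$ and $\partial_\mu\vTh_\mu$ are invariant under $H_0$.

\subsection{Maximum principles and compactness}

\begin{lem}\label{lem:max}
Let $\Lambda>0$ and let $O\subset\R^{1+n}$ be open. Let $w\in\caC(\overline O)\cap\caC^{1,2}(O)$ be bounded above. If $(\caP_i+\Lambda)w\leq0$ in $O$ and $w\leq0$ on $\partial O$, then $w\leq0$ in $O$.
\end{lem}

\begin{proof}
For large $C$, the function $\vartheta=C+t^2+|x|^2$ satisfies $(\caP_i+\Lambda)\vartheta>0$. Thus $w-\varepsilon\vartheta$ has no positive maximum, for any $\varepsilon>0$.
\end{proof}

By parabolic estimates \cite{Lieberman}, the integer translates of a bounded entire solution of \eqref{KPP} are relatively compact in $\caC^{1,2}_{\textup{loc}}$, and their limits are again solutions.

\begin{lem}\label{lem:dichotomy}
A nonnegative bounded entire solution $\veu$ of \eqref{KPP} is either zero or positive in all components. Consequently, if $u_i(X_k)\to0$ and $Y_k\in\Z^{1+n}$ is such that $X_k-Y_k$ is bounded, then $\veu(\cdot+Y_k)\to\vez$ locally uniformly.
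\end{lem}

\begin{proof}
If $u_i(t_0,x_0)=0$, the strong maximum principle gives $u_i=0$ for $t\leq t_0$. The $i$-th equation then gives $l_{i,j}u_j=0$ there for all $j\neq i$. If $l_{i,j}\not\equiv0$, it follows by periodicity that $u_j$ vanishes at a point with $t\geq t_0-1$. By \ref{A3}, $\veu=\vez$ for $t\leq t_0-N$, and then everywhere by uniqueness for the Cauchy problem. For the second statement, apply the first one to any limit of $\veu(\cdot+Y_k)$.
\end{proof}

\section{Proof of Theorem \ref{thm:existence} and Corollary \ref{cor:profiles}}

In this section, $\lambda_{1,\upp}<0$, $e\in\Sn$ and $c\geq c_e^\star$.

\subsection{Super- and sub-solutions}

\begin{lem}\label{lem:barriers}
There exist $z_1<z_0$ and $H_0$-invariant bounded Lipschitz functions $\vPs^\pm$ of class $\caC^{1,2}$ on $\{\ell\leq z_0\}$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cbQ\vPs^+=\vez$, $\vPs^+\geq\vez$, $\vPs^+\geq K\veo$ on $\{\ell=z_0\}$, and $\vPs^+\to\vez$ uniformly as $\ell\to-\infty$;
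\item $\vPs^-\leq\vPs^+$, $\vPs^-\leq K\veo$, $\vPs^-\leq\vez$ on $\{\ell=z_0\}$, and $\inf_{\{\ell=z_1\}}\min_i\Psi_i^->0$;
\item $(\cbQ\vPs^-)_i+(\veB\vPs^+)_i\Psi_i^-\leq0$ wherever $\Psi_i^->0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $c>c_e^\star$, let $\mu=\muwed$, $0<\gamma<\min(\muwed,\muvee-\muwed)$ and
\begin{equation}\label{barriers}
\vPs^+=\vTh_\mu,\qquad\vPs^-=\vTh_\mu-M\vTh_{\mu+\gamma}.
\end{equation}
Then (i) holds for $z_0$ large, and $\cbQ\vPs^-=-Mh(\mu+\gamma)\vTh_{\mu+\gamma}$ with $h(\mu+\gamma)>0$.

If $c=c_e^\star$, let $\mu=\mu^\star$, $\gamma=\mu/2$ and
\[
\vPs^+=-M'\partial_\mu\vTh_\mu=M'\upe^{\mu\ell}(-\ell\vph_\mu-\partial_\mu\vph_\mu),\qquad
\vPs^-=\vPs^+-M\vTh_\mu+\vTh_{\mu+\gamma}.
\]
Since $h(\mu)=h'(\mu)=0$, we have $\cbQ\vPs^+=\vez$. Choosing $z_0$ very negative and then $M'$ large gives (i). Here $\cbQ\vPs^-=h(\mu+\gamma)\vTh_{\mu+\gamma}$ with $h(\mu+\gamma)<0$.

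In both cases, for large $M$, we have $\vPs^-\leq\vPs^+$ and $\cbQ\vPs^-\leq-\kappa\upe^{(\mu+\gamma)\ell}\veo$ in $\{\ell\leq z_0\}$, with $\kappa>0$ independent of $M$. Moreover, $\Psi_i^->0$ forces $\ell\leq z(M)$, where $z(M)\to-\infty$ as $M\to+\infty$. At such points,
\[
\Psi_i^-\leq C|\ell|\upe^{\mu\ell},\qquad(\veB\vPs^+)_i\Psi_i^-\leq C\ell^2\upe^{2\mu\ell},
\]
with $C$ independent of $M$. Since $\gamma<\mu$, a large $M$ gives (iii) and the first three properties in (ii). The last one holds for $z_1$ very negative.
\end{proof}

\subsection{Fixed point in the whole space}

\begin{prop}\label{prop:fixed}
There exists an $H_0$-invariant entire solution $\veu$ of \eqref{KPP} such that
\begin{equation}\label{trap}
\vez\leq\veu\leq K\veo\ \text{ in }\R^{1+n},\qquad\vPs^-\leq\veu\leq\vPs^+\ \text{ in }\{\ell\leq z_0\}.
\end{equation}
\end{prop}

\begin{proof}
Fix $\Lambda>0$ such that $\Lambda+l_{i,i}\geq2K\sum_jb_{i,j}$ everywhere, for all $i$. Let
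\[
g_i(\ver)=\bigl(\Lambda+l_{i,i}-(\veB\ver)_i\bigr)r_i+\sum_{j\neq i}l_{i,j}r_j.
\]
The map $r\mapsto(\Lambda+l_{i,i})r-b_{i,i}r^2$ is nondecreasing in $[0,K]$. Hence, by \eqref{defK}, $\vez\leq\ver\leq K\veo$ implies
\[
0\leq g_i(\ver)\leq\Lambda K+K\sum_jl_{i,j}-b_{i,i}K^2\leq\Lambda K.
\]

Let $\mathcal F$ be the set of $H_0$-invariant functions $\ver$ that satisfy \eqref{trap} and whose norm in $\caC^{\delta_0/2,\delta_0}(\R^{1+n})$ is at most $C_0$. It is convex, and compact for locally uniform convergence. For large $C_0$, it contains the positive part of $\vPs^-$ extended by $\vez$.

For $\ver\in\mathcal F$, let $\veu=\mathcal T\ver$ be the bounded classical solution of
\[
(\caP_i+\Lambda)u_i=g_i(\ver)\quad\text{in }\R^{1+n},\quad i\in[N].
\]
It is obtained as a limit of solutions of Cauchy problems whose initial time tends to $-\infty$. By Lemma \ref{lem:max}, it is unique, hence $H_0$-invariant, and $\vez\leq\veu\leq K\veo$. By interior $\mathcal W^{1,2}_p$ estimates, its H\"older norm is bounded independently of $\ver$ and $C_0$. We take $C_0$ larger than this bound.

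In $\{\ell<z_0\}$, we have $g_i(\ver)\leq\Lambda\Psi_i^++(\veL\vPs^+)_i=(\caP_i+\Lambda)\Psi_i^+$. In $\{\ell<z_0,\ \Psi_i^->0\}$, since $\Lambda+l_{i,i}-(\veB\ver)_i\geq0$,
\[
g_i(\ver)\geq\Lambda\Psi_i^-+(\veL\vPs^-)_i-(\veB\vPs^+)_i\Psi_i^-\geq(\caP_i+\Lambda)\Psi_i^-.
\]
On the boundaries of these two sets we have $u_i\leq\Psi_i^+$ and $u_i\geq\Psi_i^-$ respectively. Lemma \ref{lem:max} then shows that $\veu$ satisfies \eqref{trap}.

Thus $\mathcal T$ maps $\mathcal F$ into itself. It is continuous, by Schauder estimates and uniqueness. The Schauder--Tychonoff theorem provides a fixed point, which solves \eqref{KPP}.
\end{proof}

\subsection{Upstream positivity}
The first limit in \eqref{limits} follows from \eqref{trap}. The next proposition gives the second one and ends the proof of Theorem \ref{thm:existence}.

\begin{prop}
The solution of Proposition \ref{prop:fixed} satisfies $\inf_{\{\ell\geq z_1\}}\min_iu_i>0$.
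\end{prop}

\begin{proof}
Let $m_1=\inf_{\{\ell=z_1\}}\min_iu_i$, which is positive by \eqref{trap}. Since $h$ is concave and $h(0)<0\leq h(\mu^\star)$, there exists $\gamma>0$ such that $h(0)<h(\gamma)<0$. Set $\varepsilon=-h(\gamma)/2$. Lemma \ref{lem:dichotomy} has two consequences.
\begin{enumerate}[label=(\alph*)]
\item There exists $\delta\in(0,m_1)$ such that $u_i(X)\leq\delta$ implies $(\veB\veu)_i(X)\leq\varepsilon$.
\item On each strip $\{z_1\leq\ell\leq z_2\}$, $\min_iu_i$ has a positive infimum. Otherwise $\veu(\cdot+Y_k)\to\vez$ locally uniformly with $\ell(Y_k)$ bounded, which contradicts $m_1>0$.
\end{enumerate}

For $\eta>0$, let $\veV=\vph_0-\eta\vTh_\gamma$. Then $\cbQ\veV\leq h(\gamma)\veV=-2\varepsilon\veV$, and $\veV\leq\vez$ in some half-space $\{\ell\geq z_2\}$. Fix $\kappa_0>0$, independent of $\eta$, such that $\kappa_0\vph_0\leq\frac\delta2\veo$. Let $\kappa$ be the largest number in $[0,\kappa_0]$ such that $\veu\geq\kappa\veV$ in $\{\ell\geq z_1\}$.

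Assume $\kappa<\kappa_0$. Then there are an index $i$ and points $X_k$ with $z_1\leq\ell(X_k)\leq z_2$ such that $(u_i-\kappa V_i)(X_k)\to0$. Translate by the integer parts of $X_k$ and extract a convergent subsequence. We obtain limits $\tilde\veu$, $\tilde\veV$ with $\tilde\veu\geq\kappa\tilde\veV$ in a half-space, and a point of this half-space where $\tilde u_i=\kappa\tilde V_i$.

At this point, $0<\tilde u_i\leq\delta/2$, by (b) and the choice of $\kappa_0$. Since $\delta<m_1$, it is an interior point, so $(\cbQ(\tilde\veu-\kappa\tilde\veV))_i\leq0$ there by \ref{A2}. On the other hand, (a) gives
\[
(\cbQ(\tilde\veu-\kappa\tilde\veV))_i\geq-\varepsilon\tilde u_i+2\varepsilon\kappa\tilde V_i=\varepsilon\tilde u_i>0.
\]
This contradiction shows that $\kappa=\kappa_0$. Letting $\eta\to0$, we get $\veu\geq\kappa_0\vph_0$ in $\{\ell\geq z_1\}$.
\end{proof}

\subsection{Construction of the profiles}

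\begin{proof}[Proof of Corollary \ref{cor:profiles}]
Set $\vep(z,X)=\veu(X+Y)$ if $z=\ell(X+Y)$ for some $Y\in\Z^{1+n}$, and $\vep(z,X)=\vez$ otherwise. Two admissible vectors $Y$ differ by an element of $H_0$, so $\vep$ is well defined. It is a profile, and its trace at $s=0$ is $\veu$.

In case (i), write $\Gamma=a\Z$ with $a=\ell(Y_1)>0$ and $Y_1\in\Z^{1+n}$. Set
\[
\vep(z,X)=\sum_{j\in\Z}\vartheta\Bigl(\frac{z-\ell(X)}{a}-j\Bigr)\veu(X+jY_1).
\]
This function is periodic in $X$, because every element of $\Z^{1+n}$ is the sum of a multiple of $Y_1$ and of an element of $H_0$. The choice $\vartheta(s)=(1-|s|)^+$ gives a continuous profile of $\veu$. If $\vartheta$ is the indicator function of $[0,1)$, we get a Borel profile whose traces are all integer translates of $\veu$.

In case (ii), choose $Y_1$ such that $\R Y_1\subset H$ and $\ell(Y_1)=1$. Set $\vep(z,X)=\veu(X+(z-\ell(X))Y_1)$. This function is periodic in $X$, because $Y-\ell(Y)Y_1\in H_0$ for all $Y\in\Z^{1+n}$. Its traces are the transition waves $\veu(\cdot+sY_1)$.
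\end{proof}

\section{Proof of Theorem \ref{thm:fast}}

Let $h^\sharp$ and $\vTh^\sharp_\nu$ be the analogues of $h$ and $\vTh_\nu$ for $\cbQ^\sharp$. Since $c>c_e^\sharp$, there exists $\nu>0$ such that $h^\sharp(\nu)>0$. As $h\geq h^\sharp$, we have $\muwed<\nu<\muvee$. We write $\mu=\muwed$.

\begin{lem}\label{lem:stability}
For each $C_1>0$, there exists a continuous function $\veW$ with the following property. Let $\veu$, $\vev$ be nonnegative bounded entire solutions of \eqref{KPP}. Assume that $\vev\leq\min(K,C_1\upe^{\mu\ell})\veo$ and that, for some $a\in\R$, $\veu-\vev=a\vTh_\mu+o(\upe^{\mu\ell})$ uniformly as $\ell\to-\infty$. Then $|u_i-v_i|\leq|a|W_i$ for all $i$.
\end{lem}

\begin{proof}
Let $\bm{\mathcal M}=\cbQ-\diag(\vev)\veBo$. Choose an integer $J\geq1$ such that $\gamma=(\nu-\mu)/J\leq\mu$. Then $\vev\leq C\upe^{\gamma\ell}\veo$ everywhere, so that
\[
\bm{\mathcal M}\vTh_{\mu+j\gamma}\geq h(\mu+j\gamma)\vTh_{\mu+j\gamma}-C\upe^{(\mu+(j+1)\gamma)\ell}\veo\quad\text{for }0\leq j<J.
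\]
Since $\vev\leq K\veo$, we also have $\bm{\mathcal M}\vTh_\nu^\sharp\geq h^\sharp(\nu)\vTh_\nu^\sharp$. Recall that $h(\mu)=0$ and $h(\mu+j\gamma)>0$ for $1\leq j<J$. Choosing successively $M_1,\dots,M_J$ large, independently of $\veu$ and $\vev$, we obtain
\[
\bm{\mathcal M}\veW\geq\vez,\qquad\text{where }\veW=\vTh_\mu+\sum_{j=1}^{J-1}M_j\vTh_{\mu+j\gamma}+M_J\vTh_\nu^\sharp.
\]

Let $\vew=\veu-\vev$ and $a'>|a|$. For some $C'>0$, we have $\pm\vew\leq a'\veW+C'\vTh_\nu^\sharp$ in $\R^{1+n}$. Given $t_0\in\R$, set
\[
\veV^\pm=a'\veW+C'\upe^{-h^\sharp(\nu)(t-t_0)}\vTh_\nu^\sharp\pm\vew,\qquad\beta_i=(\veB\veu)_i+b_{i,i}v_i\geq0.
\]
Since $(\cbQ\vew)_i+\beta_iw_i=-v_i(\veBo\vew)_i$, we find
\[
(\cbQ\veV^\pm)_i+\beta_iV_i^\pm\geq v_i(\veBo\veV^\mp)_i.
\]
This is a cooperative system of $2N$ inequalities with bounded coefficients. The functions $\veV^\pm$ are bounded below and are nonnegative at $t=t_0$. Hence they are nonnegative for $t\geq t_0$. It remains to let $t_0\to-\infty$ and $a'\to|a|$.
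\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
Section 3 applies, with the same constants, when $\ell$ is replaced by $\ell+s$. By \eqref{barriers} and \eqref{trap}, it yields a transition wave $\veu^s$ with the required asymptotics. For $s$ in a bounded set, the bound $\veu^s\leq\min(K,C_1\upe^{\mu\ell})\veo$ holds with a common constant $C_1$.

Lemma \ref{lem:stability} with $a=0$ gives the uniqueness, and the uniqueness gives \eqref{equivariance}. Hence $\vep(z,X)=\veu^{z-\ell(X)}(X)$ is a profile with traces $\veu^s$. The lemma also gives $|u_i^{s'}-u_i^s|\leq|\upe^{\mu s'}-\upe^{\mu s}|W_i$ for $s$, $s'$ in a bounded set. The functions $\veu^s$ are uniformly Lipschitz by parabolic estimates, so $\vep$ is locally Lipschitz.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}

In this section $n=1$ and $e=1$. We first work with $\caP_i=\partial_t-\partial_{xx}$, time period $1$ and a large space period $P$, and we rescale at the end. We denote the heat kernel by $G_t(x)=(4\pi t)^{-1/2}\upe^{-x^2/4t}$.

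\subsection{A discrete model}
We use the following theorem.

\begin{thm}[Oliver {\cite[Theorem 7]{Oliver}}]
A finite group $\mathfrak G$ acts smoothly on some closed ball, with no point fixed by the whole group, if and only if there is no chain $\mathfrak G_1\lhd\mathfrak G_2\lhd\mathfrak G$ such that $\mathfrak G_1$ and $\mathfrak G/\mathfrak G_2$ have prime power order and $\mathfrak G_2/\mathfrak G_1$ is cyclic.
\end{thm}

The group $(\Z/30\Z)^2$ has three noncyclic Sylow subgroups, so it has no such chain. Moreover, a smooth action of a finite group on a compact manifold with boundary admits an equivariant triangulation \cite{Illman}.

We thus obtain a triangulation of a closed ball, with vertex set $[m]$, and two commuting simplicial automorphisms $F$, $M$ such that $F^{30}=M^{30}=\mathrm{id}$. Let $\mathcal S$ be the set of its simplices, viewed as nonempty subsets of $[m]$. The barycenter of an invariant simplex would be a fixed point, so
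\begin{equation}\label{nofixed}
\text{no element of $\mathcal S$ is invariant under both $F$ and $M$.}
\end{equation}
We set $d=2m$ and identify $\R^d$ with $\C^m$.

\begin{prop}\label{prop:model}
There exist $\eta\in(0,1)$, a continuous map $f:\R\times\R^d\to\R^d$ and a Borel map $S:\R\times\R^d\to\mathcal S$ such that
\[
|f|\leq1,\qquad f(\theta+1,\zeta)=f(\theta,\zeta),\qquad S(\theta+1,\zeta)=MS(\theta,\zeta),
\]
and such that
\begin{equation}\label{inclusion}
|\theta'-\theta|\leq\eta\ \text{ and }\ |\zeta'-f(\theta,\zeta)|\leq\eta\quad\Longrightarrow\quad S(\theta',\zeta')\subset FS(\theta,\zeta).
\end{equation}
\end{prop}

\begin{proof}
Let $\mathsf C\subset\C^m$ be the set of probability vectors whose support belongs to $\mathcal S$. The maps $F$ and $M$ act on $\C^m$ by permuting coordinates, and they preserve $\mathsf C$. For $w\in\mathsf C$, set
\[
g(w)=\frac{w\circ w}{|w|^2}\in\mathsf C,\qquad S_0(w)=\Bigl\{i\in[m]:w_i\geq\tfrac12\max_jw_j\Bigr\}\in\mathcal S.
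\]
Both maps commute with $F$ and $M$. We claim that, for $w,w'\in\mathsf C$,
\begin{equation}\label{squaring}
|w'-g(w)|\leq\tfrac1{6m}\quad\Longrightarrow\quad S_0(w')\subset S_0(w).
\end{equation}
Indeed, let $\gamma=\max_jg_j(w)\geq1/m$. If $i\notin S_0(w)$, then $g_i(w)<\gamma/4$, whence $w_i'<\frac\gamma4+\frac\gamma6=\frac12(\gamma-\frac\gamma6)\leq\frac12\max_jw_j'$.

Since $\mathsf C$ is homeomorphic to a ball, the Tietze theorem gives a retraction $r_0:\C^m\to\mathsf C$. Let $(M^\theta)_{\theta\in\R}$ be a continuous group of unitary matrices with $M^1=M$. For $\theta\in[0,1]$, set
\[
r(\theta,\zeta)=r_0\bigl((1-\theta)\,r_0(M^\theta\zeta)+\theta\,Mr_0(M^{\theta-1}\zeta)\bigr).
\]
Then $r(1,\cdot)=Mr(0,\cdot)$. So $r$ extends to a continuous map $\R\times\C^m\to\mathsf C$ with $r(\theta+1,\zeta)=Mr(\theta,\zeta)$. By construction, $r(\theta,\zeta)=M^\theta\zeta$ whenever $M^\theta\zeta\in\mathsf C$. Define
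\[
f(\theta,\zeta)=M^{-\theta}g(Fr(\theta,\zeta)),\qquad S(\theta,\zeta)=S_0(r(\theta,\zeta)).
\]
The first three properties are immediate. Finally, $r(\theta,f(\theta,\zeta))=g(Fr(\theta,\zeta))$, and $r$ is uniformly continuous on $\R\times\{|\zeta|\leq2\}$. Hence \eqref{inclusion} follows from \eqref{squaring} if $\eta$ is small.
\end{proof}

\subsection{Scalar waves with a perturbed quadratic term}
For $c\geq2$, let $\Phi_c$ be the classical Fisher--KPP profile:
\[
\Phi_c''-c\Phi_c'+\Phi_c(1-\Phi_c)=0,\qquad\Phi_c(-\infty)=0,\quad\Phi_c(0)=\tfrac12,\quad\Phi_c(+\infty)=1.
\]
It satisfies $0<\Phi_c'\leq1$ and depends continuously on $c$. Let $\mu=(c-\sqrt{c^2-4})/2$. In our normalization, Bramson's convergence theorem gives the following.

\begin{thm}[Bramson {\cite[Theorem A]{Bramson}}]\label{thm:Bramson}
Let $U$ solve $\partial_tU-\partial_{xx}U=U(1-U)$ for $t>0$, with $0\leq U(0,\cdot)\leq1$ and $\liminf_{x\to+\infty}U(0,x)>0$. Set
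\[
E(Y)=\frac1Y\ln\int_{-2Y}^{-Y}U(0,y)\upd y.
\]
Assume either that $c>2$ and $\lim_{+\infty}E=-\mu$, or that $c=2$ and $\limsup_{+\infty}E\leq-1$. Then there exists a function $\bar x$ such that $U(t,\bar x(t)+\cdot)\to\Phi_c$ uniformly as $t\to+\infty$.
\end{thm}

\begin{lem}\label{lem:scalar}
Let $c\geq2$ and $\delta\in(0,\frac12)$. Let $\rho$ be a positive entire solution of
\[
\partial_t\rho-\partial_{xx}\rho=\rho-b(t,x)\rho^2,\qquad|b-1|\leq\delta,
\]
that is bounded in $\caC^{1,2}(\R^2)$ and satisfies \eqref{limits} with $\ell=x+ct$. Then there exists a function $\bar x$ such that
\[
\lim_{t\to+\infty}\bigl(\bar x(t+1)-\bar x(t)\bigr)=-c,\qquad\limsup_{t\to+\infty}\sup_{x\in\R}|\rho(t,x)-\Phi_c(x-\bar x(t))|\leq2\delta.
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:max}, applied in $\{\rho>(1-\delta)^{-1}\}$, gives $\rho\leq(1-\delta)^{-1}\leq2$. The functions $(1-\delta)\rho$ and $(1+\delta)\rho$ are respectively a sub- and a super-solution of the Fisher--KPP equation. The solution $U$ with initial value $(1-\delta)\rho(0,\cdot)$ therefore satisfies $|U-\rho|\leq2\delta$.

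It suffices to check that Theorem \ref{thm:Bramson} applies to $U$. Indeed, continuous dependence then gives $U(t+1,\bar x(t)+\cdot)\to\Phi_c(\cdot+c)$, whence $\bar x(t+1)-\bar x(t)\to-c$.

\emph{Upper bound on $E$.} The polynomial $p(\beta)=\beta^2-c\beta+1$ is positive and decreasing in $(0,\mu)$. Fix $0<\beta<\beta'<\mu$. For $\varepsilon>0$, let
\[
\varphi(z)=(\upe^{-\beta z}-\varepsilon\upe^{-\beta'z})^+,\qquad V(t,z)=\rho(t,z-ct),\qquad I(t)=\int_\R V(t,z)\varphi(z)\upd z.
\]
The function $\varphi$ is integrable, and $\varphi''+c\varphi'+\varphi\geq p(\beta')\varphi$ in the sense of distributions. Also, $bV\leq p(\beta')/2$ for $z$ below some fixed value. Hence
\[
I'\geq p(\beta')I-\int_\R bV^2\varphi\upd z\geq\tfrac12p(\beta')I-C,
\]
with $C$ independent of $\varepsilon$. Since $I$ is bounded, this forces $I\leq2C/p(\beta')$. Letting $\varepsilon\to0$, we get
\begin{equation}\label{moment}
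\int_\R\rho(0,y)\upe^{-\beta y}\upd y<+\infty\quad\text{for all }\beta\in(0,\mu).
\end{equation}
Thus $\limsup E\leq-\mu$, which settles the case $c=2$.

\emph{Lower bound on $E$ when $c>2$.} Let $\varpi=c-2\mu>0$. Up to a translation in $x$, we may assume $m_0=\inf_t\rho(t,-ct)>0$. We compare $\rho$ with the solution of the linear equation and use $p(\mu)=0$. For $T>0$, this gives
\[
m_0\leq\upe^T\!\int_\R G_T(y+cT)\rho(0,y)\upd y=\frac1{\sqrt{4\pi T}}\int_\R\upe^{-(y+\varpi T)^2/4T}\upe^{-\mu y}\rho(0,y)\upd y.
\]
Fix $\varepsilon\in(0,\frac13)$. If $\beta<\mu$ is close enough to $\mu$, then for all $T>0$,
\[
\frac{(y+\varpi T)^2}{4T}\geq(\mu-\beta)|y|\quad\text{whenever }|y+\varpi T|\geq\varepsilon\varpi T.
\]
By \eqref{moment}, these values of $y$ contribute $O(T^{-1/2})$ to the right-hand side. So, for large $T$,
\[
\int_{-(1+\varepsilon)\varpi T}^{-(1-\varepsilon)\varpi T}\rho(0,y)\upd y\geq\upe^{-\mu(1+\varepsilon)\varpi T}.
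\]
Taking $Y=(1-\varepsilon)\varpi T$ yields $\liminf E\geq-\mu\frac{1+\varepsilon}{1-\varepsilon}$. We conclude by letting $\varepsilon\to0$.
\end{proof}

\subsection{Choice of the constants and of the kinetics}
Let $\bar c=2R$, and let $\eta$, $f$, $S$ be given by Proposition \ref{prop:model}. We fix the following objects, in this order.
\begin{itemize}
\item An irrational number $P\geq(\bar c+1)/\eta$.
\item A number $\omega\in(0,\eta/2)$ such that
\begin{equation}\label{modulus}
|f(\theta',\zeta')-f(\theta,\zeta)|\leq\eta/2\quad\text{if }|\zeta|\leq2,\ |\theta'-\theta|\leq\omega,\ |\zeta'-\zeta|\leq\omega.
\end{equation}
\item A number $a\in(0,\frac14)$ such that $|\Phi_c(\pm\omega/2)-\frac12|>2a$ for all $c\in[2,\bar c]$, and the cut-off function $\chi(\alpha)=(1-|\alpha-\frac12|/a)^+$.
\item The numbers $\delta=a/16$, $\kappa=\frac a8G_1(\bar c+1)$ and $\sigma=\kappa\omega/(16\sqrt d)$.
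\end{itemize}

A vector $\xi=(\xi_0,\dots,\xi_d)\in[0,+\infty]^{d+1}$ will represent the point $Z(\xi)\in\R^d$ given by
\[
Z_i(\xi)=\frac{\min(\xi_i,4)}{\max(\kappa,\min(\xi_0,4))}-2,\qquad1\leq i\leq d.
\]
For $x\in\R$ and $\alpha\in[0,1]$, the update rule that we wish to implement is
\[
\Xi(x,\alpha,\xi)=\chi(\alpha)\,\bigl(1,\ 2\veo+f(x/P,Z(\xi))\bigr)\in[0,3]^{d+1}.
\]

Consider the functions $\exp(-\beta(x)\alpha-\gamma\cdot\xi)$, where $\beta\geq0$ is smooth and $P$-periodic and $\gamma\in[0,+\infty)^{d+1}$. They are continuous on the compact set $(\R/P\Z)\times[0,1]\times[0,+\infty]^{d+1}$, and they span a unital algebra. They separate all points, except those with $\alpha=0$ and the same $\xi$. The function $\Xi/\alpha$ is continuous and vanishes for $\alpha\leq\frac14$. By the Stone--Weierstrass theorem, there are finitely many pairs $(\beta_j,\gamma_j)_{j\in[J]}$ and numbers $a_{i,j}^\pm>0$ such that
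\begin{equation}\label{SW}
\Bigl|\Xi_i(x,\alpha,\xi)-\alpha\sum_{j}(a^+_{i,j}-a^-_{i,j})\upe^{-\beta_j(x)\alpha-\gamma_j\cdot\xi}\Bigr|\leq\frac\sigma4,\qquad0\leq i\leq d.
\end{equation}

Let $\varrho_1,\dots,\varrho_6$ be smooth nonnegative functions of integral $1$, supported in six consecutive disjoint compact subintervals of $(0,1)$. Given $\Lambda>0$, consider the following ODE in $s\in[0,1]$, with unknown $\vev=(\xi,\xi',h)\in\R^{d+1}\times\R^{d+1}\times\R^J$ and parameters $(x,\alpha)$:
\begin{equation}\label{kinetics}
\begin{dcases}
\dot h_j=-\Lambda\varrho_1h_j+\varrho_2\alpha-\varrho_3\,(\beta_j(x)\alpha+\gamma_j\cdot\xi)\,h_j,\\
\dot\xi_i=-\Lambda\varrho_4\xi_i+\varrho_5\textstyle\sum_ja_{i,j}^+h_j-\Lambda\varrho_6\,\xi_i'\xi_i,\\
\dot\xi'_i=-\Lambda\varrho_4\xi'_i+\varrho_5\textstyle\sum_ja_{i,j}^-h_j-\Lambda\varrho_6\,\xi_i\xi_i'.
\end{dcases}
\end{equation}
It has the form
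\[
\dot\vev=\sL(s)\vev+\alpha\,\sll(s)-\bigl(\sB(s,x)(\alpha,\vev)\bigr)\circ\vev,
\]
where the off-diagonal entries of $\sL$, the vector $\sll$ and the rectangular matrix $\sB$ are nonnegative.

\begin{lem}\label{lem:kinetics}
If $\Lambda$ is large enough, then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the time-one map of $\dot\vev=\sL\vev$ has norm at most $\frac12$, so that $\dot\vew=\sL\vew+\sll$ has a unique solution with $\vew(0)=\vew(1)$, and this solution is nonnegative;
\item if $\alpha\in[0,1]$ and $\vez\leq\vev(0)\leq\vew(0)$, the solution of \eqref{kinetics} satisfies $\vez\leq\vev\leq\vew$ and
\[
|\xi_i(1)-\Xi_i(x,\alpha,\xi(0))|\leq\sigma/2\quad\text{for }0\leq i\leq d.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The linear time-one map is $(\xi,\xi',h)\mapsto\upe^{-\Lambda}(\xi+a^+h,\xi'+a^-h,h)$, where $a^\pm=(a_{i,j}^\pm)$. This gives (i). The solution of $\dot\vev=\sL\vev+\sll$ starting from $\vez$ ends at $(a^+\veo,a^-\veo,\veo)$. Hence $\vew(0)$ stays bounded as $\Lambda\to+\infty$.

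In (ii), the bounds $\vez\leq\vev\leq\vew$ follow from the comparison principle for the linear part. After the third stage,
\[
h_j=(\alpha+\upe^{-\Lambda}h_j(0))\,\upe^{-\beta_j(x)\alpha-\gamma_j\cdot\xi(0)}.
\]
By \eqref{SW}, after the fifth stage,
\[
|\xi_i-\xi_i'-\Xi_i(x,\alpha,\xi(0))|\leq\sigma/4+C\upe^{-\Lambda}.
\]
During the sixth stage, $\xi_i-\xi_i'$ is constant and $y=\min(\xi_i,\xi_i')$ satisfies $\dot y\leq-\Lambda\varrho_6y^2$. Therefore $y(1)\leq1/\Lambda$. We conclude by writing $\xi_i=(\xi_i-\xi_i')^++y$ and recalling that $\Xi_i\geq0$.
\end{proof}

Such a $\Lambda$ is fixed from now on.

\subsection{The system and its entire solutions}
Let $\tau\in(0,\frac12)$. Set $\sL_\tau(t)=\tau^{-1}\sL(t/\tau)$ for $t\in[0,\tau]$ and $\sL_\tau(t)=0$ for $t\in[\tau,1]$, and extend it $1$-periodically. Define $\sll_\tau$ and $\sB_\tau$ in the same way. The periodic solution $\vew_\tau$ of $\dot\vew_\tau=\sL_\tau\vew_\tau+\sll_\tau$ is given on $[0,1]$ by $\vew_\tau(t)=\vew(\min(t/\tau,1))$. It is bounded independently of $\tau$.

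The propagator $\mathsf U(s,t)$ of $\dot\vev=\sL_\tau\vev$ is nonnegative for $s\geq t$ and decays exponentially as $s-t\to+\infty$. Hence
\[
\vps(t)=\int_t^{+\infty}\upe^{t-s}\,\mathsf U(s,t)^\upT\veo\upd s
\]
is a nonnegative periodic solution of $\dot\vps+\sL_\tau^\upT\vps+\veo=\vps$. Let $\varepsilon\in(0,1)$ be so small that
\[
r(t)=1-\varepsilon\,\sll_\tau(t)^\upT\vps(t)\in[\tfrac12,1].
\]
Our system, with unknown $\veu=(u_0,\vev)=(u_0,\xi,\xi',h)$, is
\begin{equation}\label{system}
\begin{dcases}
\partial_tu_0-\partial_{xx}u_0=(r u_0+\varepsilon\veo^\upT\vev)(1-u_0),\\
\partial_t\vev-\partial_{xx}\vev=\sL_\tau\vev+u_0\sll_\tau-(\sB_\tau\veu)\circ\vev-\varepsilon(\veo^\upT\veu)\vev.
\end{dcases}
\end{equation}
It is of the form \eqref{KPP} with
\[
\veL(t)=\begin{pmatrix}r&\varepsilon\veo^\upT\\ \sll_\tau&\sL_\tau\end{pmatrix}.
\]
The first row of $\veB$ is $(r,\varepsilon,\dots,\varepsilon)$, and its other rows are those of $\sB_\tau$ with $\varepsilon$ added to each entry. The component $u_0$ feeds every $h_j$, each $h_j$ feeds every $\xi_i$ and $\xi_i'$, and every component of $\vev$ feeds $u_0$. So \ref{A1}--\ref{A5} hold.

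The vector $\tilde\vps=(1,\varepsilon\vps)$ satisfies
\begin{equation}\label{adjoint}
\tfrac{\textup d}{\textup dt}\tilde\vps+\veL^\upT\tilde\vps=\tilde\vps.
\end{equation}
Since $\veL$ does not depend on $x$, neither does $\vph_\mu$. Testing its equation against $\tilde\vps$ gives $\lambda_{1,\mu e}=-1-\mu^2$. Thus $\lambda_{1,\upp}=-1$ and $c_e^\star=2$.

\begin{lem}\label{lem:entire}
One can choose $\tau$, and then $\varepsilon$, so that every nonzero nonnegative bounded entire solution of \eqref{system} has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $0<u_0\leq1$ and $\vev\leq u_0\vew_\tau$.
\item For all $k\in\Z$, $x\in\R$ and $0\leq i\leq d$,
\[
\Bigl|\xi_i(k+1,x)-\int_\R G_1(x-y)\,\Xi_i\bigl(y,u_0(k,y),\xi(k,y)\bigr)\upd y\Bigr|\leq\sigma.
\]
\item The function $\rho=\tilde\vps^\upT\veu$ satisfies $|\rho-u_0|\leq\delta$ and $\partial_t\rho-\partial_{xx}\rho=\rho-b\rho^2$ with $|b-1|\leq\delta$.
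\end{enumerate}
\end{lem}

\begin{proof}
(i) The positivity comes from Lemma \ref{lem:dichotomy}. In $\{u_0>1\}$ we have $(\partial_t-\partial_{xx}+\frac12)(u_0-1)\leq0$, so this set is empty by Lemma \ref{lem:max}. Consequently $\partial_tu_0-\partial_{xx}u_0\geq0$, and the bounded function $\veV=\vev-u_0\vew_\tau$ satisfies $\partial_t\veV-\partial_{xx}\veV\leq\sL_\tau\veV$. By comparison, $\veV(t,\cdot)\leq C\mathsf U(t,t_0)\veo$ for all $t_0\leq t$. Letting $t_0\to-\infty$ gives $\veV\leq\vez$.

(ii) Here all constants are independent of $\tau$, $\varepsilon$, $k$ and $\veu$. By (i), $|\veu|\leq C$. For $t\in[k-\frac12,k]$, the right-hand side of \eqref{system} is bounded by $C$. Hence $\veu(k,\cdot)$ is $C$-Lipschitz.

For $s\in[0,1]$, the function $\hat\veu(s,x)=\veu(k+\tau s,x)$ solves
\[
\partial_s\hat\veu-\tau\partial_{xx}\hat\veu=\vect{F}(s,x,\hat\veu)+O(\tau).
\]
The first component of $\vect F$ is zero, and the others form the right-hand side of \eqref{kinetics} with $\alpha=\hat u_0$. Let $\check\veu$ solve $\partial_s\check\veu=\vect F(s,x,\check\veu)$ with $\check\veu(0,\cdot)=\veu(k,\cdot)$. By (i) and Lemma \ref{lem:kinetics}, it is bounded by $C$. By the Gr\"onwall lemma, it is $C$-Lipschitz in $x$. Recall that $\|G_t*g-g\|_\infty\leq C\sqrt t\,\|g'\|_\infty$. The Duhamel formula therefore gives
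\[
\|(\hat\veu-\check\veu)(s)\|_\infty\leq C\sqrt\tau+C\int_0^s\|(\hat\veu-\check\veu)(s')\|_\infty\upd s',
\]
so that $\|\hat\veu-\check\veu\|_\infty\leq C\sqrt\tau$. By Lemma \ref{lem:kinetics},
\[
\bigl|\xi_i(k+\tau,y)-\Xi_i\bigl(y,u_0(k,y),\xi(k,y)\bigr)\bigr|\leq\sigma/2+C\sqrt\tau.
\]
For $t\in[k+\tau,k+1]$, we have $\partial_t\xi-\partial_{xx}\xi=O(\varepsilon)$. Since $\|G_{1-\tau}-G_1\|_{\mathcal L^1}\leq C\tau$, the left-hand side in (ii) is at most $\sigma/2+C(\sqrt\tau+\varepsilon)$. We fix $\tau$ so that $C\sqrt\tau\leq\sigma/4$, and we require $C\varepsilon\leq\sigma/4$.

(iii) By \eqref{adjoint}, $\partial_t\rho-\partial_{xx}\rho=\rho-\tilde\vps^\upT((\veB\veu)\circ\veu)$. Now that $\tau$ is fixed, (i) gives
\[
\rho=(1+O(\varepsilon))u_0,\qquad\tilde\vps^\upT((\veB\veu)\circ\veu)=(1+O(\varepsilon))u_0^2,
\]
uniformly with respect to $(t,x)$ and $\veu$. It suffices to decrease $\varepsilon$.
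\end{proof}

The system \eqref{system} is now completely fixed.

\subsection{The label of a transition wave}

\begin{prop}\label{prop:label}
Let $c\in[2,\bar c]$. On the set of transition waves of \eqref{system} with speed $c$, there exists a map $\Sigma$ with values in $\mathcal S$, Borel for the topology of locally uniform convergence, such that
\begin{equation}\label{label}
\Sigma(\veu(\cdot+1,\cdot))=F\Sigma(\veu),\qquad\Sigma(\veu(\cdot,\cdot-P))=M\Sigma(\veu).
\end{equation}
\end{prop}

\begin{proof}
Let $\veu$ be such a wave. Below, $k$ is a sufficiently large integer. Lemma \ref{lem:scalar} applies to the function $\rho$ of Lemma \ref{lem:entire}. Since $3\delta<a/4$, it gives
\[
|u_0(k,x)-\Phi_c(x-\bar x(k))|\leq a/4\quad\text{for all }x\in\R.
\]
By the choice of $a$, the set $J_k=\{x:|u_0(k,x)-\frac12|\leq a\}$ is contained in $[\bar x(k)-\frac\omega2,\bar x(k)+\frac\omega2]$. As $\omega<\frac12$, it follows that
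\begin{equation}\label{gate}
\operatorname{diam}J_k\leq\omega,\qquad|x-y|\leq\bar c+1\quad\text{for all }x\in J_{k+1},\ y\in J_k.
\end{equation}
The function $\chi(u_0(k,\cdot))$ vanishes outside $J_k$. It is at least $\frac12$ where $|y-\bar x(k)|\leq a/4$, so its integral is at least $a/4$. Thus, for $x\in J_{k+1}$,
\[
I(x)=\int_\R G_1(x-y)\chi(u_0(k,y))\upd y\in[2\kappa,1].
\]

Let $\pi_x$ be the probability measure on $J_k$ with density $G_1(x-y)\chi(u_0(k,y))/I(x)$. Set
\[
\zeta_k(y)=Z(\xi(k,y)),\qquad\bar f(x)=\int f(y/P,\zeta_k(y))\,\pi_x(\textup dy).
\]
By Lemma \ref{lem:entire}(ii), each component of $\xi(k+1,x)$ is within $\sigma$ of the corresponding component of $I(x)(1,2\veo+\bar f(x))$. Since $\sigma\leq\kappa\leq1$, the truncations in the definition of $Z$ are inactive at $\xi(k+1,x)$, and
\begin{equation}\label{average}
|\zeta_{k+1}(x)-\bar f(x)|\leq\frac{4\sqrt d\,\sigma}{\kappa}=\frac\omega4\quad\text{for all }x\in J_{k+1}.
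\end{equation}
For $x,x'\in J_{k+1}$, the density of $\pi_x$ with respect to $\pi_{x'}$ is proportional to $\upe^{(x-x')y/2}$. By \eqref{gate}, it differs from $1$ by at most $\upe^{\omega^2/2}-1\leq\omega/2$. Hence $|\bar f(x)-\bar f(x')|\leq\omega/2$. Together with \eqref{average}, this shows that, for all large $k$,
\begin{equation}\label{oscillation}
|\zeta_k(x)|\leq2,\qquad|\zeta_k(x)-\zeta_k(x')|\leq\omega\qquad\text{for all }x,x'\in J_k.
\end{equation}

Now let $x_k=\min\{x:u_0(k,x)=\frac12\}\in J_k$ and $\theta_k=x_k/P$. By \eqref{gate} and the choice of $P$, we have $|\theta_{k+1}-\theta_k|\leq\eta$. By \eqref{modulus}, \eqref{gate}, \eqref{average} and \eqref{oscillation},
\[
|\zeta_{k+1}(x_{k+1})-f(\theta_k,\zeta_k(x_k))|\leq\frac\omega4+\frac\eta2\leq\eta.
\]
Therefore, by \eqref{inclusion}, the sequence $F^{-k}S(\theta_k,\zeta_k(x_k))$ of nonempty subsets of $[m]$ is eventually nonincreasing, hence eventually constant. We define $\Sigma(\veu)\in\mathcal S$ as its limit.

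The position $x_k$ is a Borel function of $\veu$, and so is $\Sigma$. Replacing $\veu$ by $\veu(\cdot+1,\cdot)$ shifts the sequence $(\theta_k,\zeta_k(x_k))$ by one index. Replacing $\veu$ by $\veu(\cdot,\cdot-P)$ adds $1$ to $\theta_k$ and leaves $\zeta_k(x_k)$ unchanged. Since $F$ and $M$ commute, \eqref{label} follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The change of variable $x\mapsto x/P$ turns \eqref{system} into a $1$-periodic system with $D=P^{-2}$, and it divides all speeds by $P$. The critical speed becomes $2/P$, which is irrational. We keep the unscaled variables, in which $c\in[2,\bar c]$, $\Gamma=c\Z+P\Z$, and (c) reads $c/P\in\mathbb Q$.

If $c/P$ is rational, then (a) and (b) hold by Corollary \ref{cor:profiles}(i). Assume now that $c/P$ is irrational, so that $\Gamma$ is dense.

First, (a) implies (b). Indeed, by \eqref{equivariance} and the continuity of the profile, each trace $\veu^s$ is the pointwise limit of translates $\veu^0(\cdot+Y_k)$, with $Y_k\in\Z\times P\Z$ and $\ell(Y_k)\to s$. Such a limit is a solution by compactness, and it satisfies \eqref{limits} because $\ell(Y_k)$ is bounded.

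It remains to exclude (b). Suppose that a measurable wave profile exists. For almost every $s$, identify the trace $\veu^s$ with a transition wave. By the Fubini theorem, the integral of $\veu^s$ against any test function is measurable in $s$. Such integrals generate the Borel $\sigma$-algebra of the space of continuous functions. Hence $j(s)=\Sigma(\veu^s)$ is measurable. By \eqref{equivariance} and \eqref{label},
\[
j(s+c)=Fj(s),\qquad j(s-P)=Mj(s)\qquad\text{for almost every }s.
\]
Since $F^{30}=M^{30}=\mathrm{id}$, the function $j$ is almost everywhere invariant under the dense group $30\Gamma$. It is therefore constant almost everywhere. Its value is a simplex invariant under both $F$ and $M$, which contradicts \eqref{nofixed}.
\end{proof}

\begin{rem}\label{rem:dim}
Theorem \ref{thm:counter} extends to any $n\geq2$, with $e=(1,0,\dots,0)$. Add to each equation a diffusion term $D'\Delta_{x'}$ in the variables $x'=(x_2,\dots,x_n)$. This changes neither $c_e^\star$ nor the bounds of Lemma \ref{lem:entire}(i). Traces of profiles are $1$-periodic in $x'$. If $\veu$ is a transition wave with this periodicity, the Poincar\'e inequality shows that the bounded function $y=\int_{[0,1]^{n-1}}|\nabla_{x'}\veu|^2\upd x'$ satisfies
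\[
\partial_ty-D\partial_{x_1x_1}y\leq(C-8\pi^2D')y,
\]
with $C$ independent of $D'$. For large $D'$, Lemma \ref{lem:max} gives $y=0$. Thus $\veu$ is a transition wave of the one-dimensional system, and the above proof applies.
\end{rem}

\end{document}
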